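\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\holim}{holim}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathrm O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\DD}{\mathcal{DD}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{$(q,t)$-Nekrasov--Okounkov formulas for the classical affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nekrasov--Okounkov formula has a $(q,t)$-analogue in affine type $A$. We prove $(q,t)$-analogues for the six other infinite families of affine root systems. The sum over partitions is replaced by an integral over an orthogonal or symplectic group, which depends on three parameters, and we show that the generating series of these integrals are explicit infinite products. When $q=t$, each integral becomes one of Wahiche's sums of hook length products over self-conjugate or doubled distinct partitions. We also evaluate, in every rank, three integrals which describe D0-branes on an orientifold four-plane.
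\end{abstract}
\maketitle

\section{Introduction and notations}

The formula of Nekrasov--Okounkov \cite{NO} and Westbury \cite{We} expands an arbitrary power of Euler's product in terms of the hook lengths $h_s$ of the boxes $s$ of partitions:
\[
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Big(1-\frac{z}{h_s^2}\Big)=\prod_{k\ge1}(1-T^k)^{z-1}.
\]
Han \cite{Ha} derived it from the Macdonald identities of type $A$. It was then lifted in two stages. The first is a $q$-analogue \cite{DH,INRS}. The second is the $(q,t)$-analogue of Carlsson--Rodriguez Villegas \cite{CRV} and Rains--Warnaar \cite{RW}, which settled the genus one case of a conjecture of Hausel and Rodriguez Villegas. With $a$ and $l$ the arm and leg lengths, it reads
\begin{equation}\label{typeA}
\sum_\lambda T^{|\lambda|}\prod_{s\in\lambda}\frac{(1-uq^{a+1}t^{l})(1-u^{-1}q^{a}t^{l+1})}{(1-q^{a+1}t^{l})(1-q^{a}t^{l+1})}
=\Exp\Big[\frac{T}{1-T}\,\frac{(1-uq)(1-t/u)}{(1-q)(1-t)}\Big].
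\end{equation}
Here $\Exp[f]=\exp\sum_k\psi^k(f)/k$, where $\psi^k$ raises every variable to its $k$th power. Thus $\Exp[\sum c_xx]=\prod(1-x)^{-c_x}$ for monomials $x$. We also write $h_2[f]=(f^2+\psi^2f)/2$ and $e_2[f]=(f^2-\psi^2f)/2$.

For the other affine types, P\'etr\'eolle \cite{Pe} found the first hook length formulas, and Wahiche \cite{Wa} completed the first stage by giving a $q$-analogue for each of the six remaining infinite families. To our knowledge the second stage was open in all six. This paper carries it out.

Up to normalisation, the left-hand side of \eqref{typeA} is the equivariant $\chi_y$-genus of the Hilbert schemes of the plane. It is a sum of residues of an integral over $\mathrm{GL}_n$. Our formulas evaluate integrals of the same kind over $\OO(n)$ and $\Sp(n)$.

Let $V=\C^n$ carry a non-degenerate form $\br{\ ,\ }$ with isometry group $G$. The form is either symmetric, and we set $\eta=1$ and $N=n$, or alternating, and we set $\eta=-1$ and $N=n/2$. Let $\fp$ and $\fk=\operatorname{Lie}G$ be the spaces of self-adjoint and anti-self-adjoint operators. We identify representations with their characters, so that $\Exp[xU](g)=\det(1-xg|_U)^{-1}$. Take variables $s_1,\dots,s_4$ and put $t_a=s_a^2$. We use two \emph{framing vectors} $v,v'$, each having a weight $w$ and a direction $c$:
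\[
\begin{array}{c|cc}
(w,c)&v&v'\\\hline
\OO(n)&(s_1s_2,\,3)&(s_2s_3,\,1)\\
\Sp(n)&(s_1,\,3)&(s_1s_3,\,4)
\end{array}
\]
Set $\Phi(w,c)=s_c^{-n}\Exp[(1-t_c)wV]$. For $S\subset\{v,v'\}$ define
\begin{equation}\label{defZ}
Z_n^S=t_4^{-\dim\fp}\int_G\Exp\big[(1-t_4)(t_1\fp+t_2\fk+t_3\fp)+t_4\fk\big]\prod_{S}\Phi(w,c)\,dg .
\end{equation}
All integrals are taken over a maximal compact subgroup, with Haar measure of mass one. For independent small $t_a$ and $w$, \eqref{defZ} converges to a rational function. We restrict it first to
\[
s_1s_2s_3s_4=1,
\]
and then give the weights $w$ their values from the table. Proposition \ref{prop:poles} shows that both restrictions are defined. Three free parameters remain, as in \eqref{typeA}. Define $F_N^S$ by
\[
\sum_{N\ge0}Z_n^S\,T^N=\Exp\Big[\sum_{N\geq1}F_N^S\,T^N\Big].
\]
The answers are expressed through
\begin{gather*}
\xi=\frac{(1-t_1t_4)(1-t_3t_4)}{t_4(1-t_1)(1-t_3)},\qquad
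b_\pm=\frac12\Big(\frac{1-t_2t_4}{(1-t_2)(1-t_4)}\pm\frac{1+t_2t_4}{(1+t_2)(1+t_4)}\Big),\\
Y=\frac{s_4-s_4^{-1}}{s_2-s_2^{-1}},\qquad
\Gamma_\pm=\xi b_\pm+\frac{t_1(1-t_2t_4)}{1-t_1}\,(t_3b_\pm-b_\mp).
\end{gather*}
We write $b_{(N)}$ and $\Gamma_{(N)}$ when the sign is $(-1)^N$.

\begin{thm}[$(q,t)$-Nekrasov--Okounkov formulas, symplectic case]\label{thm:Sp}
For $G=\Sp(2N)$ we have
\[
F_N^{v}=\Gamma_+,\qquad F_N^{v,v'}=\Gamma_{(N)}-\frac{s_3t_1(1-t_2t_4)}{1-t_1}.
\]
\end{thm}

\begin{thm}[$(q,t)$-Nekrasov--Okounkov formulas, orthogonal case]\label{thm:O}
For $G=\OO(N)$ we have
\[
F_N^{v}=\begin{cases}\dfrac{s_3(1-t_4)(1-t_1t_4)}{t_4(1-t_1)(1-t_3)}&N\text{ odd},\\[2ex]
\xi b_++\dfrac{t_2(1-t_4)(1-t_1t_4)}{t_4(1-t_1)(1-t_2^2)}&N\text{ even},\end{cases}
\]
and
\[
F_N^{v,v'}=\begin{cases}1+Y-\xi Y&N\text{ odd},\\
\xi(b_++h_2[Y])-h_2[1+Y]&N\equiv2\pmod4,\\
\xi(b_++h_2[Y])-e_2[1+Y]&N\equiv0\pmod4.\end{cases}
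\]
\end{thm}

The roles of $q$ and $t$ are played by $t_1$ and $t_2^{-1}$ in the orthogonal case, and by $t_2$ and $t_1^{-1}$ in the symplectic case. To describe the case $q=t$, let $\SC$ be the set of self-conjugate partitions. Let $\DD$ be the set of doubled distinct partitions, those with $\lambda_i=\lambda_i'+1$ for $i\le d$, where $d$ is the size of the main diagonal $\Delta$. Put $\varepsilon_s=-1$ strictly below $\Delta$ and $\varepsilon_s=1$ elsewhere, and
\[
W_\lambda(u)=\prod_{s\in\lambda}\frac{1-u^{-2\varepsilon_s}q^{h_s}}{1-q^{h_s}},\qquad
D_\lambda(u)=\prod_{s\in\Delta}\frac{1-uq^{h_s/2}}{1-u^{-1}q^{h_s/2}} .
\]

\begin{thm}\label{thm:hook}
Restrict to $s_1s_2=1$ and set $u=s_3$. Set $q=t_1$ for $\OO(n)$ and $q=t_2$ for $\Sp(n)$. Then, summing over partitions of $n$,
\begin{align*}
\OO(n):&\quad Z_n^v=\sum_{\lambda\in\SC}(-u)^dW_\lambda(u),&Z_n^{v,v'}&=\sum_{\lambda\in\SC}W_\lambda(u)D_\lambda(u),\\
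\Sp(n):&\quad Z_n^v=\sum_{\lambda\in\DD}(-u^2)^dW_\lambda(u),&Z_n^{v,v'}&=\sum_{\lambda\in\DD}u^dW_\lambda(u)D_\lambda(u).
\end{align*}
\end{thm}

These are the sums of \cite{Wa}; Section \ref{sec:conf} matches them with the six types. For $q\ne t$ the left-hand sides are integrals, and we do not claim an expansion of them into products of arm and leg factors.

Theorems \ref{thm:Sp} and \ref{thm:O} rest on the following evaluation.

\begin{thm}\label{thm:base}
For $\Sp(2N)$ we have $F_N^\emptyset=\xi b_+$ and $F_N^{v'}=\xi b_{(N)}$. For $\OO(N)$ we have $F^\emptyset_N=\xi$ if $N$ is odd and $F^\emptyset_N=\xi b_+$ if $N$ is even.
\end{thm}

These three integrands describe D0-branes on an orientifold four-plane. For the Jeffrey--Kirwan contour, which discards residues at infinity, Hwang, Kim and Kim \cite[(3.3)--(3.5)]{HKK} conjectured product formulas from computations in low rank. Their formulas are those of Theorem \ref{thm:base} with the first fraction in $b_\pm$ removed. Our theorem concerns the contour in \eqref{defZ}, and we do not compare the two prescriptions here.

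The strategy is to locate the poles by factorization and then use rigidity. It comes from Okounkov's proof of Nekrasov's conjecture for $\C^3$ \cite{Ok}; see also \cite{KR}. We use isotropic sections as in \cite{OT}, with equations modelled on Nekrasov's gauge origami (see \cite{AKL}). In our setting there is no stability condition and no smooth moduli space, so we work with modules of covariants.

The paper is organized as follows. Section \ref{sec:euler} interprets the integrals as Euler characteristics, and Section \ref{sec:fact} determines the poles of $F_N^S$. Section \ref{sec:hook} proves Theorem \ref{thm:hook} and Section \ref{sec:nil} proves Theorem \ref{thm:base}. Section \ref{sec:NO} deduces Theorems \ref{thm:Sp} and \ref{thm:O}. A technical lemma is proved in the appendix.

\section{The integrals as Euler characteristics}\label{sec:euler}

\subsection{Systems of equations}
Let $\A$ be a torus. A $\mathbb Z/2$-graded equivariant module is \emph{tame} if it is finitely generated over a polynomial ring whose generators have weights $x_i\neq1$. A free resolution then defines its Euler characteristic $\chi$, a Laurent polynomial divided by $\prod(1-x_i)$. By the localization theorem, $\chi$ is the sum of the local contributions of the fixed points, so it does not depend on the ring. It is additive. It equals the Hilbert series when the $x_i$ lie in an open half-space, and it commutes with restriction to a subtorus on which the $x_i$ stay non-trivial.

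A \emph{system} consists of representations $R,E$ of $G\times\A$ and equivariant polynomial maps $e:R\to E$ and $j:R\to E^*$ with $\br{j,e}=0$. Its complex is
\[
(\C[R]\otimes\Lambda E^*)^G,\qquad\text{with differential }\iota_e+j\wedge .
\]
The cohomology is finitely generated over $\C[R]^G$ and is supported on the image of the zero locus $e=j=0$. One may \emph{flip} a summand of $E$, that is, replace it by its dual and exchange the corresponding components of $e$ and $j$. This changes the complex only by a parity shift and a determinant, in accordance with
\begin{equation}\label{flip}
\Exp[-U]=(-1)^{\dim U}\det(U)\,\Exp[-U^*].
\end{equation}

\begin{lm}\label{lem:def}
Let $(e_z,j_z)$ be systems depending polynomially on $z\in\C$. Suppose that their total zero locus in $R\times\C$ is a cone, for an invariant grading in which $z$ and all coordinates have positive degree. Let $f_i\in\C[R]^G$ be finitely many homogeneous eigenfunctions of weights $x_i\ne1$. Suppose that on the zero locus of $(e_0,j_0)$ the vanishing of the $f_i$ forces that of all invariants of positive degree. Then all members have tame cohomology and the same Euler characteristic, with denominator $\prod(1-x_i)$.
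\end{lm}
\begin{proof}
By the graded Nakayama lemma, the cohomology $H$ of the complex over $\C[z]$ is finitely generated over $\C[f_i][z]$. By the long exact sequence, the class of the member at $z_0$ is the derived restriction of $[H]$ to $z=z_0$. This is independent of $z_0$, by homotopy invariance of equivariant $K$-theory.
\end{proof}

\subsection{The commuting system and the full system}
Now let $\A$ be the torus $s_1s_2s_3s_4=1$. Put $\fg_1=\fg_3=\fp$ and $\fg_2=\fg_4=\fk$. Our variables are operators $X_a\in\fg_a$ of weight $t_a$, and the vectors of $S$, taken in $V$ with weights $w$. By the first fundamental theorem, the invariants are generated by traces of words in the $X_a$ and by \emph{brackets} $\br{x,\text{word}\cdot x'}$ with $x,x'\in S$.

Put $E_{ab}=[X_a,X_b]$. The Jacobi identity gives
\begin{equation}\label{jac}
\tr(E_{12}E_{34}+E_{13}E_{42}+E_{14}E_{23})=0 .
\end{equation}
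For each $a$ this defines a \emph{commuting system}. Its map $e$ consists of the three $E_{ab}$ and of one \emph{framing equation} $X_cx$ for each $x\in S$, where $c$ is the direction of $x$. Its map $j$ consists of the other three commutators, the partners of the framing equations being zero. This system makes sense for free weights $w$. Let $I_n^{(a)}$ be its Euler characteristic.

When the $w$ have their values from the table, we can deform it into a \emph{full system}. Let $P=v\br{v,\cdot}$ and $P'=v'\br{v',\cdot}$, where a vector not in $S$ is read as zero. Let $\{\ ,\ \}$ denote the anticommutator. Modify the $E_{ab}$ as follows:
\begin{align*}
\OO(n):&\quad E_{12}=[X_1,X_2]+P,\quad E_{23}=[X_2,X_3]+P';\\
\Sp(n):&\quad E_{12}=[X_1,X_2]+\{X_2,P\},\quad E_{14}=[X_1,X_4]-\{X_4,P\},\quad E_{13}=[X_1,X_3]+P'.
\end{align*}
The left-hand side of \eqref{jac} then becomes, respectively,
\[
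2\br{X_3v,X_4v}+2\br{X_1v',X_4v'},\qquad 2\br{X_3v,\{X_2,X_4\}v}-2\br{X_4v',X_2v'} .
\]
We cancel it by taking suitable multiples of $X_4v$ and $X_4v'$, respectively of $\{X_2,X_4\}v$ and $X_2v'$, as partners of the framing equations.

\begin{prop}\label{prop:poles}
The two restrictions defining $Z_n^S$ exist. With $\nu=\prod_Ss_c^{-n}$,
\begin{equation}\label{pol}
\nu^{-1}Z_n^S=t_4^{-\dim\fp}I^{(4)}_n=t_2^{-\dim\fp}I_n^{(2)}
=(-1)^nt_1^{\eta n}t_3^{-\dim\fk}I_n^{(3)}=(-1)^nt_3^{\eta n}t_1^{-\dim\fk}I_n^{(1)} .
\end{equation}
Each $I_n^{(a)}$ is the restriction of the Molien--Weyl integral of the Koszul complex of $e$. It is also the Euler characteristic of the full system, for which the traces $\tr X_b^k$ can serve as the $f_i$ of Lemma \ref{lem:def}. In particular, $Z_n^S$ has poles only where some $t_b$ is a root of unity.
\end{prop}

\begin{proof}
Keep the $w$ free and replace $j$ by $zj$. At $z=0$ the operator $X_a$ commutes with the other three. So we can take as $f_i$ the $\tr X_a^k$, traces of words in the other three operators, and brackets. Their weights are non-trivial. Hence the Molien--Weyl integral restricts to $\A$ and equals $I_n^{(a)}$ there. For $a=4$ it is the integral in \eqref{defZ}. The rest of \eqref{pol} follows by flipping two commutators, using $\det\fp=\det\fk=\pm1$ and $\dim\fp-\dim\fk=\eta n$.

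On the zero locus of the commuting system, we can take as $f_i$ the $\tr X_b^k$ and the brackets of monomials $X^m$ which do not vanish identically. With the values of $w$ from the table, these brackets have weights $t^\alpha$ with $\alpha$ as follows:
\[
\begin{array}{c|ccc}
&\br{v,X^mv}&\br{v',X^mv'}&\br{v,X^mv'}\\\hline
\OO(n)&(m_1+1,m_2+1,0,m_4)&(0,m_2+1,m_3+1,m_4)&(\frac12,m_2+1,\frac12,m_4)\\
\Sp(n)&(m_1+1,m_2,0,m_4)&(m_1+1,m_2,m_3+1,0)&(m_1+1,m_2,\frac12,0)
\end{array}
\]
In the first two columns $m_2+m_4$ is even for $\OO(n)$ and odd for $\Sp(n)$. Now $t^\alpha$ is a rational power of $t_a$ exactly when the other three entries of $\alpha$ are equal. By inspection,
\begin{equation}\label{notpower}
\text{no such weight is a rational power of $t_1$ or of $t_3$.}
\end{equation}
In particular none is trivial, so the second restriction exists. Multiplying $P$, $P'$ and the partners of the framing equations by $z$, Lemma \ref{lem:def} shows that the full system has the same Euler characteristic.

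We now show that all brackets vanish on the zero locus of the full system. We use the fact that if $[B,B']=x\otimes\phi$ for a vector $x$ and a covector $\phi$, then $\phi$ kills every word in $B,B'$ applied to $x$ \cite[proof of Proposition 2.8]{Na}. At a given point, consider a non-zero bracket of minimal length. Inserting a commutator in it yields products of shorter brackets, so its letters may be reordered. Hence no letter which kills $v$ or $v'$ at one of its ends can occur.

A bracket $\br{v',\cdot\,v'}$, or an orthogonal bracket $\br{v,\cdot\,v}$, then involves only two operators whose commutator has rank one, and it vanishes. A symplectic bracket $\br{v,\cdot\,v}$ reduces to $\br{v,X_1^kX_b^lv}$ with $b\in\{2,4\}$. It vanishes for $l=0$ because $X_1$ is self-adjoint. It vanishes for $l>0$ because
\[
[X_1+P,X_2]=-2X_2P,\qquad [X_1-P,X_4]=2X_4P .
\]
A mixed bracket reduces to $c_k=\br{v,X^kv'}$, with $X=X_2$ for $\OO(n)$ and $X=X_1$ for $\Sp(n)$. Since $[X_3,X]=\pm P'$ and $X_3v=0$, we get
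\[
0=\br{v,[X_3,X^{2k+1}]v}=\sum_{i+l=2k}\pm c_ic_l=\pm c_k^2 ,
\]
a contradiction.

Thus all brackets vanish, and so does the trace of any word containing a commutator. The semisimplification of $(X_1,\dots,X_4)$ is therefore commutative. If the $X_b$ are nilpotent, all invariants of positive degree vanish.
\end{proof}

The full systems exhibit two symmetries. For $\OO(n)$, the exchange $s_1\leftrightarrow s_3$ swaps $v$ and $v'$. For $\Sp(n)$, every $Z_n^S$ is invariant under $s_2\leftrightarrow s_4$; here one replaces $v$ by $\sqrt{-1}\,v$ and flips the framing equation of $v'$, using $\Phi(s_1s_3,4)=\Phi(s_1s_3,2)$.

We also need the two-parameter integrals
\[
J_n=\int_G\Exp[(t_2+t_4-t_2t_4)\fk]\,dg ,
\]
which belong to the system with variables $X_2,X_4$, with $e=[X_2,X_4]$ and $j=0$. A rational function is \emph{bounded} along a cocharacter if it has finite limits at $0$ and $\infty$ on generic orbits. The next lemma is proved in Appendix \ref{app}.

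\begin{lm}\label{lem:bound}
Every $Z_n^S$ is bounded along the cocharacters fixing $t_2$ and $t_4$. The symplectic $Z_n^{v'}$ is bounded along all cocharacters fixing $t_4$. The function $J_n$ is bounded in $t_2$ for fixed $t_4$.
\end{lm}

Since $F_N^S$ is a polynomial in the $\psi^kZ_m^S$, it inherits this boundedness and the location of the poles.

\section{Factorization properties of the integrals}\label{sec:fact}

Fix $a$. The \emph{spectrum} of $X_a$ is the multiset of eigenvalues of $X_a$ if $a$ is odd, and of $X_a^2$ if $a$ is even. In the symplectic case we halve the multiplicities. The spectrum has $N$ elements, of weight $x=t_a$ or $x=t_a^2$ respectively. Consider a family of systems, one for each $N$, with Euler characteristics $I_N$ and the following properties.
\begin{enumerate}
\item The map $e$ consists of the commutators of $X_a$ with the other operators, and of the framing equations.
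\item If the operators are block-diagonal for an orthogonal splitting of $V$, then the block-diagonal part of $j$ is the sum of the maps $j$ of the two summands.
\item In each degree with respect to the free weights $w$, if there are any, the cohomology is finitely generated over the ring generated by the $\tr X_b^k$.
\end{enumerate}
These hold for the commuting systems with free $w$, and for the system of $J_n$. By Proposition \ref{prop:poles}, they also hold for the full symplectic system with $S=\{v'\}$ and $a=4$.

\begin{lm}\label{lem:fact}
For $\kappa\in\mathbb Z$, write
\[
\sum_N(-1)^{\kappa N}x^{\kappa\binom N2}I_NT^N=\Exp\Big[\sum_{N\geq1}L_NT^N\Big].
\]
Then $(1-x)L_N$ has no pole along the hypersurfaces $t_a=\text{const}$. If a framing vector has direction $a$, and $L_N^\circ$ belongs to the family obtained by deleting it, then $L_N-L_N^\circ$ has no such pole.
\end{lm}

The case $\kappa=0$ is a variant of Okounkov's factorization lemma \cite[\S5.3]{Ok}. The quadratic twist is as in the admissibility theorem of Kontsevich and Soibelman \cite{KS}.

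\begin{proof}
We argue degree by degree in the free weights, and first take $\kappa=0$. For a set $I$ with $N$ elements, let $M_I$ be the complex of the $N$th system, pulled back along the map from $\C^I$ to the space of spectra. For a set partition $\pi$ of $I$, put $M_\pi=\bigotimes_{B\in\pi}M_B$. By (1) and (2), restriction to block-diagonal operators gives transitive, $S_I$-equivariant chain maps $M_\pi\to M_{\pi'}$ whenever $\pi'$ refines $\pi$.

Such a map is a quasi-isomorphism wherever any two coordinates separated by $\pi'$, but not by $\pi$, are distinct. Indeed, on that open set the generalised eigenspaces split $V$ orthogonally, in families, and the structure group reduces to the block-diagonal subgroup. Moreover $\operatorname{ad}X_a$ is invertible on the off-diagonal blocks. So the off-diagonal part of the equations $[X_a,X_b]$ is a Koszul resolution of the block-diagonal locus. This proves the claim for $\iota_e$, and the finite filtration by exterior degree gives it for $\iota_e+j\wedge$.

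Let $K_I$ be the homotopy fibre of $M_I\to\holim_{\pi\ne\{I\}}M_\pi$. It is the total complex of the $M_{\pi_r}$ over the chains $\{I\}=\pi_0>\dots>\pi_r$. The homotopy limit over all $\pi$ is $M_I$. Filtering it by the coarsest term of a chain gives graded pieces equivariantly quasi-isomorphic to $\bigotimes_{B\in\pi}K_B$, by the Eilenberg--Zilber theorem. Taking $S_I$-invariants yields
\[
L_N=\chi\big(K_I^{S_I}\big).
\]

Take a point of $\C^I$ whose partition $\rho$ into equal coordinates is not $\{I\}$. Near it, each $M_\pi\to M_{\pi\wedge\rho}$ is a quasi-isomorphism. For $\sigma\le\rho$, the poset of those $\pi\neq\{I\}$ with $\pi\wedge\rho\geq\sigma$ has the least element $\sigma$, so it is contractible. By cofinality,
\[
\holim_{\pi\ne\{I\}}M_\pi\simeq\holim_{\sigma\le\rho}M_\sigma\simeq M_\rho\simeq M_I .
\]
Thus the cohomology of $K_I$ is supported on the small diagonal. By (3), it is finitely generated over $\C[I\text{-coordinates}]$ and the $\tr X_b^k$ with $b\ne a$, since the traces on blocks are integral over the traces on $V$. Given its support, it is finitely generated over these traces and one further variable of weight $x$. This proves the first assertion.

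Setting to zero a framing vector of direction $a$ gives compatible maps $M_\pi\to M_\pi^\circ$. They are quasi-isomorphisms wherever $X_a$ is invertible. So the cone of $K_I\to K_I^\circ$ has cohomology supported at the origin of $\C^I$. This proves the second assertion.

For $\kappa>0$, shift the weight of $M_I$ by $x^{\kappa\binom N2}$ and its parity by $\kappa N$. Multiply the restriction to $I'\sqcup I''$ by $\prod_{i\in I',\,l\in I''}(z_i-z_l)^\kappa$, where the $z_i$ are the coordinates of $\C^I$. The sign produced by exchanging $I'$ and $I''$ is absorbed by the parity shift, and the same proof applies.

Finally, for fixed parity of $\kappa$, $L_N$ is a finite sum $\sum_kx^{\kappa k}\phi_k$ with $\phi_k$ independent of $\kappa$. Its Laurent coefficients at a root of unity are therefore polynomial in $\kappa$ on arithmetic progressions. Their vanishing for $\kappa\ge0$ implies their vanishing for all $\kappa$.
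\end{proof}

\begin{prop}\label{prop:shape}
Regard $F_N^S$ as a function of $s_1$ over the field $\mathbb Q(s_2,s_4)$, with $s_3=(s_1s_2s_4)^{-1}$. Then
\begin{equation}\label{shape}
(1-t_1)(1-t_3)F_N^S\ \text{ is a linear combination of }s_1^{-2},s_1^{-1},1,s_1,s_1^2 .
\end{equation}
If $v\in S$, then $s_3^nF_N^S-F_N^{S\setminus v}$ has no pole at $t_3=1$.
\end{prop}
\begin{proof}
We have $\dim\fk=\binom N2$ for $\OO(N)$, and $\dim\fk=4\binom N2+3N$ for $\Sp(2N)$. So by \eqref{pol}, after rescaling $T$ by a monomial, Lemma \ref{lem:fact} applies to $Z_n^S$ for $a=1,3$, with $\kappa=-1$ or $\kappa=-4$. By \eqref{notpower}, its conclusions survive the specialization of the weights $w$. Proposition \ref{prop:poles} excludes all other poles with $s_1\ne0,\infty$, and Lemma \ref{lem:bound} bounds the degrees.
\end{proof}

\section{Hook length products}\label{sec:hook}

On the subtorus $s_1s_2=1$ the equation $E_{12}$ has trivial weight, and its partner $E_{34}$ is traceless. We may therefore replace $E_{12}$ by $E_{12}-z\operatorname{Id}$ in the full system. By Lemma \ref{lem:def} and Proposition \ref{prop:poles}, the Euler characteristic does not change. If $v\notin S$, the equation $[X_1,X_2]=\operatorname{Id}$ has no solution for $n>0$. The same argument applies to $E_{14}$ when both it and $E_{23}$ are plain commutators. Hence, for $N\geq 1$:
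\begin{equation}\label{vanish}
\begin{gathered}
\text{$F_N^\emptyset$ and the symplectic $F_N^{v'}$ vanish on $t_1t_2=1$ and on $t_1t_4=1$;}\\
\text{the orthogonal $F_N^v$ vanishes on $t_1t_4=1$.}
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:hook}}
Let $v\in S$. The equation $E_{12}=\operatorname{Id}$ reads
\[
[B,X_2]+x\otimes\phi=\operatorname{Id},\qquad \phi=\br{v,\cdot},
\]
where $(B,x)=(X_1,v)$ for $\OO(n)$ and $(B,x)=(X_1+P,2X_2v)$ for $\Sp(n)$. It defines a point of the Calogero--Moser space. We use the following facts from Wilson \cite[\S\S1, 6]{Wi}. The vector $x$ generates $V$ under $B$ and $X_2$, and $\mathrm{GL}_n$ acts freely. The fixed points of the scaling action correspond to the partitions of $n$. At such a point, the weights of $V$ relative to $x$ are the contents of the partition.

An element $Q\in\fp$ orthogonal to the image of the differential of $E_{12}$ satisfies
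\[
QX_2=X_2Q,\qquad QB=B^*Q,\qquad Qx=0,
\]
so $Q=0$. Thus $\mathcal L=\{E_{12}=\operatorname{Id}\}/G$, formed with the variables $X_1,X_2,v$, is a smooth affine variety. It injects into the Calogero--Moser space. Indeed, the form is recovered from the cyclic vector $x$: the covector $\br{x,\cdot}$ equals $\phi$ or $-2\phi X_2$, the operator $X_2$ is anti-self-adjoint, and $\br{By,y'}-\br{y,By'}$ equals $0$ or $2\phi(y)\phi(y')$.

At a fixed point of $\mathcal L$ the character of $V$ is self-dual. So the contents are symmetric about $0$ for $\OO(n)$, and about $\pm\frac12$ for $\Sp(n)$. It follows that
\begin{equation}\label{charV}
V=\frac{X}{q^{1/2}-q^{-1/2}},\qquad X=\sum_{s\in\Delta}(q^{h_s/2}-q^{-h_s/2}),
\end{equation}
for a unique $\lambda\in\SC$, respectively $\lambda\in\DD$. Each $\lambda$ occurs at most once.

Conversely, given $\lambda$, let $V$ be an orthogonal sum of spaces $V_s$ of dimensions $h_s$, for $s\in\Delta$. Let $X_2$ be regular nilpotent on each of them, and grade $V$ symmetrically with $X_2$ of degree $1$. Choose $v$ of degree $0$, respectively $-\frac12$, so that $P$, respectively $\{X_2,P\}$, has trace $h_s$ on each $V_s$. The $h_s$ are distinct, so an operator of degree $0$ commuting with $X_2$ is scalar on each $V_s$. Hence $\operatorname{Id}-P$, respectively $\operatorname{Id}-\{X_2,P\}$, is orthogonal to the centraliser of $X_2$. It therefore equals $[X_1,X_2]$ for some $X_1\in\fp$ of degree $-1$. So each $\lambda$ occurs exactly once.

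Take the system with $a=4$ and flip $E_{34}$ into $E_{12}$. Since $E_{12}-\operatorname{Id}$ is a regular sequence, the complex reduces to a complex of vector bundles on the total space of the bundle over $\mathcal L$ with fibre coordinates $X_3,X_4$, and $v'$ if present. The weights of these coordinates involve $u$, so the fixed points are those of $\mathcal L$. Put $y=t_4=u^{-2}$. Apply the localization formula, and apply \eqref{flip} to $t_3\fp$. The monomial prefactors cancel, and $\lambda$ contributes
\begin{equation}\label{local}
\Exp\big[(1-y)\big((t_1-1)\fp+(t_2-1)\fk\big)\big]\prod_S\Phi(w,c).
\end{equation}
Here the exponents are to be added before applying $\Exp$.

We have $(t_1-1)\fp+(t_2-1)\fk=\frac12(X^2+\psi^2X)$. The classical formula for the tangent space of the Hilbert scheme gives
\[
\sum_{s\in\lambda}(q^{h_s}+q^{-h_s})=X^2+2V\ \ (\SC),\qquad X^2+(q^{1/2}+q^{-1/2})V\ \ (\DD).
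\]
The boxes outside $\Delta$ pair up with equal hook lengths and opposite signs. The only exception is column $d+1$ of a doubled distinct partition, whose hook lengths are the $h_s/2$ for $s\in\Delta$. Hence $\sum_s\varepsilon_s(q^{h_s}-q^{-h_s})$ equals $\psi^2X$, respectively $\psi^2X+X$. Therefore
\[
\sum_{s\in\lambda}q^{\varepsilon_sh_s}=(t_1-1)\fp+(t_2-1)\fk+\begin{cases}V&(\SC),\\q^{1/2}V&(\DD).\end{cases}
\]
By \eqref{flip} and \eqref{charV}, the factor of $v$ in \eqref{local} is $(-u)^n\Exp[(1-y)V]$, respectively $(-1)^du^n\Exp[(1-y)q^{1/2}V]$. In both cases the factor of $v'$ is
\[
q^{-n/2}\Exp[-uX]=(-u)^{-d}D_\lambda(u).
\]
Finally, $\Exp[(1-y)\sum_s q^{\varepsilon_sh_s}]=y^kW_\lambda(u)$, where $k$ is the number of boxes below $\Delta$. This number is $(n-d)/2$, respectively $n/2-d$. The theorem follows. \qed

\subsection{The products at $q=t$}
The next statement is due to Wahiche \cite{Wa}, up to changes of variables. Some of the products printed there contain misprints, so we rederive the form that we need. Set
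\[
U=\frac{u-q/u}{1-q},\qquad U'=1+\frac{u-u^{-1}}{q^{1/2}-q^{-1/2}}.
\]

\begin{prop}\label{prop:unref}
On $s_1s_2=1$, the functions $F_N^S$ take the following values:
\[
\begin{array}{c|ccc}
&N\text{ odd}&N\equiv2\ (4)&N\equiv0\ (4)\\\hline
\OO,\ v&-U&-e_2[U]&-e_2[U]\\
\OO,\ v,v'&U'&-h_2[U']&-e_2[U']\\
\Sp,\ v&-h_2[U]&-h_2[U]&-h_2[U]\\
\Sp,\ v,v'&U-e_2[U]&U-h_2[U]&U-h_2[U]
\end{array}
\]
\end{prop}

\begin{proof}
Let $\mathrm{sp}_\lambda$ and $\mathrm{so}_\lambda$ be the irreducible characters of $\Sp(2r)$ and $\mathrm{SO}(2r+1)$, and let $\mathsf X$ be the character of the vector representation. Up to any given order in $T$, and for $r$ large, the Macdonald identities of types $C_r^{(1)}$ and $D_{r+1}^{(2)}$ read \cite[Theorem 1.3 and \S5.2]{Wa}
\begin{align*}
\sum_{\DD}(-T)^{|\lambda|/2}\mathrm{sp}_\lambda&=\Exp\Big[-\frac{h_2[\mathsf X]T}{1-T}\Big],\\
\sum_{\SC}(-1)^{(|\lambda|+d)/2}T^{|\lambda|}\mathrm{so}_\lambda&=\Exp\Big[-\frac{\mathsf XT+e_2[\mathsf X]T^2}{1-T^2}\Big].
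\end{align*}
Put $g=2r+2$, respectively $g=2r$. Put $u=q^{g/2}$, $\tau(k)=q^{k/2}-q^{-k/2}$ and $l=\lambda+\rho$. Write $\Pi_c$ and $\Pi$ for the products $\prod_i\tau(cl_i)$ and $\prod_{i<k}\tau(l_i-l_k)\tau(l_i+l_k)$, divided by their values at $\lambda=\emptyset$. By Weyl's formula, both characters equal $\Pi_1\Pi$ at $x_i=q^{i-1/2}$, and $\Pi_2\Pi$ at $x_i=q^i$.

For large $g$, the hook length products of \cite[\S4.2]{Wa} state that $\prod_s\tau(g-\varepsilon_sh_s)/\tau(h_s)$ equals $\Pi_1\Pi$ on $\DD$ and $\Pi$ on $\SC$. Explicitly,
\[
\Pi_1\Pi=(-1)^{|\lambda|/2+d}u^{2d}W_\lambda(u)\quad(\DD),\qquad \Pi=(-1)^{(|\lambda|+d)/2}u^dW_\lambda(u)\quad(\SC).
\]
The $l_i$ arise from the $\rho_i$ by replacing $(g-h_s)/2$ with $(g+h_s)/2$ for $s\in\Delta$. Hence
\[
\Pi_1=(-u)^{-d}D_\lambda(u),\qquad \Pi_2=(-u^2)^{-d}D_\lambda(u)D_\lambda(-u).
\]
We obtain four identities, valid for infinitely many $u$. Their coefficients are Laurent polynomials in $u$, so they hold for all $u$:
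\begin{align*}
\sum_\SC(-u)^dW_\lambda(u)T^{|\lambda|}&=\Exp\Big[-\frac{UT+e_2[U]T^2}{1-T^2}\Big],\\
\sum_\SC W_\lambda(u)D_\lambda(u)(-T)^{|\lambda|}&=\Exp\Big[-\frac{U'T+e_2[U']T^2}{1-T^2}\Big],\\
\sum_\DD(-u^2)^dW_\lambda(u)T^{|\lambda|/2}&=\Exp\Big[-\frac{h_2[U]T}{1-T}\Big],\\
\sum_\DD(-u)^dW_\lambda(u)D_\lambda(-u)T^{|\lambda|/2}&=\Exp\Big[-\frac{(U+e_2[U])T}{1-T}\Big].
\end{align*}
The first and last come from $x_i=q^i$, and in the first we have replaced $u$ by $u^{-1}$. Now change $T$ to $-T$ in the second identity and $u$ to $-u$ in the fourth. Use $1+z=(1-z^2)/(1-z)$ and apply Theorem \ref{thm:hook}.
\end{proof}

\section{Nilpotent orbits and the integrals without $v$}\label{sec:nil}

In this section we prove Theorem \ref{thm:base}. Each of its three integrals depends only on the $t_a$. By \eqref{shape} and \eqref{vanish}, it follows that
\begin{equation}\label{xig}
F_N^S=\xi\,g_N^S(t_2,t_4).
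\end{equation}
We find $g_N^S$ by taking limits.

\subsection{Two preliminary evaluations}
Let $a\in\{3,4\}$ and $t=t_a$. For each of the finitely many nilpotent $G$-orbits in $\fg_a$, choose an $\mathfrak{sl}_2$-triple with semisimple element $h\in\fk$. Let $C$ be the centraliser of the triple in $G$, with Lie algebra $\fc$. The following is a version of the residue expansion of Heckman and Opdam \cite{HO}.

\begin{lm}\label{lem:HO}
Let $f$ be a character of $G$. For $|t|>1$, the rational function $\int_Gf\Exp[t\fg_a]$ equals
\[
\sum_{\text{orbits}}\ \int_Cf\,\Exp[t\fg_a-\fk+\fc]\,dg,
\]
where characters of $G$ are evaluated at $g\,t^{h/2}$.
\end{lm}
\begin{proof}
The function is the Hilbert series of a module of covariants. By Serre's formula, its expansion at $t=\infty$ is the Euler characteristic of the local cohomology along the nilpotent cone. Filter this cone by orbits. An orbit with normal space $\mathcal N$ contributes $(-1)^{\dim\mathcal N}$ times the cohomology of its stabiliser with coefficients in $f\otimes\det\mathcal N\otimes\operatorname{Sym}\mathcal N$. The stabiliser is an extension of $C$ by a unipotent group with Lie algebra $\mathfrak u$. By $\mathfrak{sl}_2$-theory,
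\[
t\fg_a-\fk+\fc=\mathcal N^*-\mathfrak u^*,
\]
where $\mathcal N^*$ involves only positive powers of $t$ and $\mathfrak u^*$ only negative ones. The contribution is therefore the stated integral, expanded at infinity.
\end{proof}

The next identity is the constant term identity conjectured in \cite{BFPRW}, for our groups; compare \cite{LNY}. We give a direct proof, which includes the disconnected groups.

\begin{lm}\label{lem:J}
We have $\sum_N J_nT^N=\Exp[b_+T]$ for $\Sp(n)$, and $\sum_NJ_nT^N=\Exp[T+(b_+-1)T^2]$ for $\OO(n)$.
\end{lm}
\begin{proof}
Write $(x,y)=(t_2,t_4)$. By Lemmas \ref{lem:fact} and \ref{lem:bound} and symmetry, each coefficient of the plethystic logarithm is $p/((1-x^2)(1-y^2))$, with $p$ a polynomial of degree at most two in each variable. The same holds for $b_+$. So it suffices to compare the two sides modulo $(x^3,y^3)$.

Let $r$ be the rank of $G$. For $r=0$ both coefficients are $1$. For $r\ge1$, the coefficient on the right is congruent to
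\[
1+x^2+y^2+xy-x^2y-xy^2+k\,x^2y^2,
\]
with $k=1$ if $r=1$ and $k=3$ if $r\ge2$. On the left, the first fundamental theorem shows that $\fk$, $\Lambda^2\fk$ and $S^2\fk\otimes\fk$ have no invariants, and that $S^2\fk$ has one. This gives all terms but the last, whose coefficient is
\[
\dim(S^2\fk\otimes S^2\fk)^G-\dim(\fk^{\otimes3})^G .
\]
The second dimension is $0$ for $\OO(2)$ and $1$ otherwise. The first space is spanned by
\[
\tr X_2^2X_4^2,\quad \tr(X_2X_4)^2,\quad \tr X_2^2\tr X_4^2,\quad (\tr X_2X_4)^2 .
\]
Its dimension is $1$ for $\OO(2)$, and $2$ for $\OO(3)$ and $\Sp(2)$. For $\OO(4)$ and $\Sp(4)$, the module $S^2\fk$ is a sum of four distinct self-dual irreducibles, so the dimension is $4$. By restriction, it is $4$ whenever $r\ge2$.
\end{proof}

\subsection{The case $S=\emptyset$}
The integrand of $I_n^{(3)}$ is
\[
\Exp[t_3\fp+t_1(\fp-t_3\fk)+(t_2+t_4)(\fk-t_3\fp)].
\]
Apply Lemma \ref{lem:HO} to each of its coefficients in $t_1,t_2,t_4$. With $\Theta=t_3\fp-\fk$, the exponent becomes
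\[
(1-t_2-t_4)\Theta+t_1t_3\Theta^*+\fc .
\]
The resulting integrals converge for $|t_1|,|t_2|,|t_4|<1<|t_3|$, and this region meets $\A$. There $t_1t_3\Theta^*=(t_2t_4\Theta)^*$. The monomial produced by \eqref{flip} cancels the prefactor in \eqref{pol}, and we get
\[
Z_n^\emptyset=\sum_{\text{orbits}}\int_C\Exp\big[(1-t_2)(1-t_4)\Theta+\fc\big]\,dg .
\]
Let $t_3\to\infty$ with $t_2,t_4$ fixed. The factor $\Exp[(1-t_2)(1-t_4)z]$ tends to $1$ both as $z\to0$ and as $z\to\infty$. So only the part $-\fc$ of $\Theta$ survives, and each term tends to the integral $J$ of the group $C$.

The nilpotent orbits in $\fp$ are indexed by the partitions $(1^{m_1}2^{m_2}\cdots)$ of $N$, with $C=\prod_i\OO(m_i)$ or $C=\prod_i\Sp(2m_i)$. Hence $\sum_N Z_n^\emptyset T^N$ tends to the product over $i\ge1$ of the series of Lemma \ref{lem:J} evaluated at $T^i$. Since $\xi\to1$, \eqref{xig} gives
\[
\sum_Ng_N^\emptyset T^N=\frac{b_+T}{1-T}\quad\text{for }\Sp,\qquad
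\sum_Ng_N^\emptyset T^N=\frac{T+b_+T^2}{1-T^2}\quad\text{for }\OO .
\]

\subsection{The symplectic case $S=\{v'\}$}
Here $\dim\fp=4\binom N2+N$. Apply Lemma \ref{lem:fact} to the full system, with $a=4$ and $\kappa=-2$. It shows that $t_4^Ng_N^{v'}-b_+$ has no pole at non-zero constant values of $t_4$. The same is true of $t_4^Nb_{(N)}-b_+$. By the symmetry $t_2\leftrightarrow t_4$, the difference $g_N^{v'}-b_{(N)}$ is therefore a Laurent polynomial. By Lemma \ref{lem:bound} and the same symmetry, it is a constant $\beta_N$.

To find $\beta_N$, apply Lemma \ref{lem:HO} with $a=4$ to \eqref{defZ}. The exponent becomes
\[
(1-t_4)\big((t_1+t_3)\fp+(t_2-1)\fk+wV\big)+\fc .
\]
Multiplication by $1-t_4$ turns an $i$-dimensional $\mathfrak{sl}_2$-string into $t_4^{(1-i)/2}-t_4^{(1+i)/2}$. So the integrals converge for $|t_1|,|t_2|,|t_3|,|w|<1<|t_4|$, and we may restrict to $\A$ and to $w=s_1s_3$.

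Let the nilpotent element have $m_i$ Jordan blocks of size $i$. Then $C=\prod_iC_i$, with $C_i=\Sp(m_i)$ for odd $i$ and $C_i=\OO(m_i)$ for even $i$. The number of strings in $\fk$ exceeds that in $\fp$ by $\sum_{i\text{ odd}}m_i$. Let $t_1,t_3\to0$ with $t_2$ fixed. The powers of $t_4$ cancel the prefactors, and the orbit contributes
\[
\prod_{i\text{ odd}}s_2^{m_i}\int_{C_i}\Exp[t_2\fc_i]\,dg\ \cdot\prod_{i\text{ even}}(-s_2)^{-m_i}\int_{C_i}\det(g)\Exp[t_2\fc_i]\,dg .
\]
An integral in the second product vanishes for odd $m_i$. For even $m_i$, it is the Hilbert series of the invariant multiples of the Pfaffian, so it is divisible by $t_2^{m_i/2}$. Thus the limit of $Z_n^{v'}$, and hence that of $F_N^{v'}$, is regular at $t_2=0$. On the other hand $\xi\to t_2^{-1}$, and the limits of $b_\pm$ vanish at $t_2=0$. So $\beta_N=0$, which completes the proof of Theorem \ref{thm:base}. \qed

\section{$(q,t)$-Nekrasov--Okounkov formulas and confluences}\label{sec:NO}

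The functions announced in Theorems \ref{thm:Sp} and \ref{thm:O} satisfy \eqref{shape}. A function satisfying \eqref{shape} has five coefficients. It is therefore determined by its values on $t_1t_2=1$ and $t_1t_4=1$, together with its residues at $t_3=1$, since these give six distinct values of $s_1$.

It is enough to check the first divisor on its component $s_1s_2=1$. Indeed, $-1\in G$ shows that the integral in \eqref{defZ} is unchanged when all the weights $w$ change sign. So $F_N^S$ and the announced function transform in the same way under $(s_1,s_3)\mapsto(-s_1,-s_3)$ for $\OO(n)$, and under $(s_1,s_4)\mapsto(-s_1,-s_4)$ for $\Sp(n)$. Note also that $\xi$ vanishes on both divisors, and that
\[
h_2[U]=\frac{(u-q/u)(u-q^2/u)}{(1-q)(1-q^2)},\qquad e_2[U]=\frac{q(u-q/u)(u-1/u)}{(1-q)(1-q^2)} .
\]

\subsection{Proof of Theorem \ref{thm:Sp}}
We have
\[
b_+-t_4b_-=\frac{1-t_2^2t_4}{1-t_2^2},\qquad b_--t_4b_+=\frac{t_2(1-t_4)}{1-t_2^2}.
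\]
At $(t_1,t_2,t_3,t_4)=(q^{-1},q,u^2,u^{-2})$ these give
\[
\Gamma_+=-h_2[U],\qquad \Gamma_-=-e_2[U],\qquad -\frac{s_3t_1(1-t_2t_4)}{1-t_1}=U .
\]
This agrees with Proposition \ref{prop:unref}. The divisor $t_1t_4=1$ follows from the symmetry $s_2\leftrightarrow s_4$ of both sides. At $t_3=1$, the announced functions have the polar parts of $\xi b_+$ and $\xi b_{(N)}$. This is what Proposition \ref{prop:shape} and Theorem \ref{thm:base} require. \qed

\subsection{Proof of Theorem \ref{thm:O}}
At $(t_1,t_2,t_3,t_4)=(q,q^{-1},u^2,u^{-2})$, the announced $F_N^v$ equals $-U$ for odd $N$ and $-e_2[U]$ for even $N$, as in Proposition \ref{prop:unref}. It vanishes on $t_1t_4=1$, as in \eqref{vanish}. After multiplication by $s_3^N$, its polar part at $t_3=1$ is that of $\xi$ or of $\xi b_+$, as required by Proposition \ref{prop:shape}. This proves the formula for $F_N^v$. Exchanging $s_1$ and $s_3$ gives $F_N^{v'}$.

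On $s_1s_2=1$ we have $1+Y=U'$, so the announced $F_N^{v,v'}$ agrees with Proposition \ref{prop:unref}. The divisor $t_1t_4=1$ is the divisor $t_2t_3=1$, and it follows from the symmetry $s_1\leftrightarrow s_3$. At $t_3=1$, the quotient $F_N^{v'}/\xi$ equals $-s_3Y$ for odd $N$. For even $N$ it equals
\[
b_++\frac{t_2(1-t_4)(1-t_2t_4)}{t_4(1-t_2)(1-t_2^2)}=b_++h_2[Y].
\]
So the residues are again those required by Proposition \ref{prop:shape}. \qed

\subsection{Confluences}\label{sec:conf}
By Theorem \ref{thm:hook}, setting $q=t$ turns Theorems \ref{thm:Sp} and \ref{thm:O} into the hook length identities in the proof of Proposition \ref{prop:unref}. At the values of $u$ below, their products are the Macdonald products of the indicated types, specialised at the indicated $x_i$.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{integral}&u&x_i\\\hline
B_r^{(1)}&\Sp,\ v,v'&-q^{1/2-r}&q^{i-1/2}\\
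A_{2r-1}^{(2)}&\Sp,\ v,v'&q^{-r}&q^i\\
C_r^{(1)}&\Sp,\ v,v'&-q^{r+1}&q^i\\
D_{r+1}^{(2)}&\OO,\ v,v'\ \ (T\mapsto-T)&q^{r}&q^{i-1/2}\\
A_{2r}^{(2)}&\Sp,\ v,v'&q^{r+1/2}&q^{i-1/2}\\
D_r^{(1)}&\Sp,\ v&q^{1-r}&q^{i-1/2}
\end{array}
\]
Up to rescaling $q$, these are the six specializations behind the $q$-Nekrasov--Okounkov formulas of \cite[\S6.1]{Wa}. Each of those formulas thus has a $(q,t)$-analogue, and five of the six come from Theorem \ref{thm:Sp}.

\appendix
\section{Proof of Lemma \ref{lem:bound}}\label{app}

Let $\gamma$ be the cocharacter. Keep all variables independent, and let $\gamma$ act on each $w$ as it acts on its value in the table. For $c\in\{1,3\}$, \eqref{flip} gives
\[
\Phi(w,c)=\det(-g)\,(s_cw)^n\Exp\big[(1-(s_cw)^{-2})wV\big],
\]
and $s_cw$ is fixed by $\gamma$. Use Weyl's integration formula on each component of $G$, and pair the Weyl density with $\Exp[t_4\fk]$. Up to a $\gamma$-invariant factor, the integrand is then a product of ratios $(1-kx)/(1-x)$. Here $k$ is $\gamma$-invariant, and $x$ is, up to sign, a monomial in the parameters and the torus variables $z_i$. So the integrand is a polynomial in the quantities $1/(1-x)$, with $\gamma$-invariant coefficients.

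Allow $x$ to include roots of unity and fractional powers. This class of functions is stable under integrating one $z_i$ over a circle of generic radius close to $1$. Indeed, at $z_i=0$ each factor involving $z_i$ tends to $0$ or $1$. At a non-zero pole, expand in $\log z_i$: the singular factors have constant Laurent coefficients, and the Taylor coefficients of the others are polynomials in quantities $1/(1-x)$. Fractional powers of the remaining $z_l$ are removed by passing to a cover.

The integral therefore belongs to this class, and it is bounded along $\gamma$. The same argument applies to $J_n$.

It remains to see that boundedness survives the two restrictions. Before each of them, the function is a Laurent polynomial divided by binomials $1-x_i$ which stay non-zero, by the proof of Proposition \ref{prop:poles}. Boundedness means that the range of $\gamma$-degrees of the numerator lies within that of the denominator. Restriction to a subtorus containing $\gamma$ can only shrink the first range, and it leaves the second unchanged. \qed

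\end{document}
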